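\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}

\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Exl}[Thm]{Example}
\newtheorem{Rmk}[Thm]{Remark}
\newtheorem{Ques}[Thm]{Question}

\numberwithin{equation}{section}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bK}{\mathbb{K}}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Ratio limits and C*-simplicity]{Ratio limits of random walks \\ and C*-simplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

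\begin{abstract}
We show that a single, arbitrarily chosen random walk on a countable group determines whether the reduced C*-algebra of the group is simple. For symmetric aperiodic walks the criterion is a formula that computes an integer-valued invariant of the group from ratios of transition probabilities. It rests on a Perron--Frobenius theorem, which places the top of the spectrum of all such walks in one simple quotient of the reduced C*-algebra. For C*-simple groups we obtain Powers averaging at a rate governed by return probabilities. For every walk, symmetric or not, the minimal part of the Martin boundary at the spectral radius is topologically free exactly when the group is C*-simple. This decides when the smallest equivariant quotient of the Cuntz algebra of the walk has a simple crossed product.
\end{abstract}

\maketitle

\section{Introduction}

Ever since the work of Kesten \cite{Kes59}, random walks have served to recognize properties of group C*-algebras. The model case is amenability. Let $\mu$ be a symmetric aperiodic probability measure generating a countable group $G$. The reduced C*-algebra $C^*_r(G)$ has a character if and only if the spectral radius of $\mu$ is $1$. By a theorem of Avez \cite{Ave73} and its converse (see \cite{ER19}), this happens if and only if $\mu^{*n}(g)/\mu^{*n}(e)\to 1$ for all $g\in G$. In both criteria any such measure will do.

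At the opposite end from amenability lies \emph{C*-simplicity}, the simplicity of $C^*_r(G)$, first established for free groups by Powers \cite{Pow75}. It is now characterized by freeness of the action on the Furstenberg boundary \cite{KK17, BKKO17}, by Powers averaging \cite{Haa16, Ken20}, and by the absence of non-trivial amenable uniformly recurrent subgroups \cite{Ken20}. It is strictly stronger than triviality of the amenable radical \cite{LB17}. The known probabilistic characterizations depend on a good choice of measure. Hartman and Kalantar \cite{HK23} construct on every C*-simple group a measure with a unique stationary state, and Alpeev \cite{Alp25} uses the Poisson boundary of a Baire-generic measure. On the C*-simple group $\mathbb{F}_2\wr\mathbb{Z}^3$, however, no finitely supported generating measure has a unique stationary state \cite{CGS26}.

Another link between random walks and C*-algebras was found by Dor-On \cite{DO21}. A walk $P$ has the \emph{strong ratio limit property} (SRLP) if the limits $H(x,y)=\lim_n P^{(n)}_{x,y}/P^{(n)}_{e,y}$ exist. For a finitely supported walk with SRLP, the kernel $H$ defines a compact $G$-space $\mathrm{R}(G,\mu)$, the ratio-limit space, and this space computes a Cuntz-type quotient $\cO(G,\mu)$ of the Toeplitz algebra of the walk. Ratio-limit spaces have been studied for hyperbolic and relatively hyperbolic groups \cite{Woe21, DDG23}, using local limit theorems such as \cite{Gou14}, and they were related to space-time boundaries in \cite{DGP26}. Both the local limit exponent and the ratio-limit boundary can change with the walk \cite{Car89, DDG23}. It has therefore been unclear what ratio limits say about a general non-amenable group.

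In this paper we show that ratio limits determine whether the group is C*-simple, and that again any measure will do. Throughout, a \emph{random walk} on $G$ is a stochastic matrix $P_{x,y}=\mu(x^{-1}y)$, where the support of $\mu$ generates $G$ as a semigroup. We write $\rho$ for its spectral radius. Finite support and SRLP are not assumed unless we say so.

\begin{Def}
The \emph{confinement number} of a finite set $F\subseteq G$ is
$$
\kappa_G(F):=\max_{N}\ \min_{x\in G}\ |F\cap xNx^{-1}|,
$$
where $N$ runs over the amenable subgroups of $G$.
\end{Def}

Kennedy's theorem \cite{Ken20} says that $G$ is C*-simple if and only if $\kappa_G(F)=0$ whenever $e\notin F$. Our main result is that every symmetric aperiodic walk computes these integers.

\begin{Thm}\label{t:main}
Let $P$ be a symmetric aperiodic random walk on a countable group $G$. Then for every finite set $F\subseteq G$,
\begin{equation}\label{e:main}
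\inf_{x\in G}\ \liminf_{n\to\infty}\ \sum_{g\in F}\frac{P^{(n)}_{x,gx}}{P^{(n)}_{x,x}}\ =\ \kappa_G(F).
\end{equation}
In particular, the left-hand side is an integer which does not depend on the walk. The group $G$ is C*-simple if and only if it vanishes for all finite $F\subseteq G\setminus\{e\}$.
\end{Thm}

For amenable $G$ this is Avez' theorem. For a singleton $F=\{g\}$ it is a zero-one law detecting the amenable radical $\Rad(G)$.

Theorem \ref{t:main} comes from a statement about ideals. The amenable uniformly recurrent subgroups (URS) of $G$ have a largest element, the \emph{Furstenberg URS} of Le Boudec and Matte Bon \cite{LBMB18}. We write $\lambda$ for the left regular representation and $\lambda_{G/L}$ for the quasi-regular representation on $\ell^2(G/L)$.

\begin{Thm}\label{t:perron}
Let $P$ be a symmetric aperiodic random walk on $G$ induced by $\mu$. Then
$$
\cI:=\Big\{\, a\in C^*_r(G)\ \Big|\ \lim_{n\to\infty}\frac{\|a\,\lambda(x)\mu^{*n}\|_2}{\|\mu^{*n}\|_2}=0\ \text{ for all } x\in G\,\Big\}
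$$
is a maximal ideal of $C^*_r(G)$ which does not depend on $\mu$. It is the kernel of $\lambda_{G/L}$ for a generic member $L$ of the Furstenberg URS. A closed ideal $\cJ$ satisfies $\|\lambda(\mu)+\cJ\|=\rho$ if and only if $\cJ\subseteq\cI$.
\end{Thm}

So the ratio limits along all subsequences, of all symmetric aperiodic walks, generate one and the same simple C*-algebra. This algebra is $\mathbb{C}$ when $G$ is amenable, and it is $C^*_r(G)$ when $G$ is C*-simple.

Haagerup and Kennedy obtain Powers averages in a general C*-simple group from the Hahn--Banach theorem, which gives no control on the conjugating elements. We show that, up to a bounded correction, one may conjugate by the midpoint of a random loop of length $2n$. Up to a constant, the resulting rate is the same for all elements of the group algebra. We denote the canonical trace by $\tau$.

\begin{Thm}\label{t:powers}
Let $G$ be C*-simple, and let $\mu$ induce a symmetric aperiodic random walk on $G$. For every finite $F\subseteq G$ there are a constant $C$, a finite set $T\subseteq G$ and elements $z_x\in Tx$, $x\in G$, such that for all $a\in\operatorname{span}\lambda(F)$ and all $n$,
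$$
\Big\|\sum_{x\in G}\frac{\mu^{*n}(x)^2}{\mu^{*2n}(e)}\,\lambda(z_x)^*a\lambda(z_x)-\tau(a)1\Big\|\le C\|a\|\Big(1-\frac{\mu^{*(2n+2)}(e)}{\rho^2\,\mu^{*2n}(e)}\Big)^{1/2}.
$$
The right-hand side tends to $0$ as $n\to\infty$.
\end{Thm}

All three results use a compact metrizable $G$-space $B_\mu$, which we attach to every random walk, symmetric or not. It is the unique minimal subset of the $\rho$-Martin boundary when $G$ is infinite, and of $\mathrm{R}(G,\mu)$ when that space is defined.

\begin{Thm}\label{t:boundary}
Let $P$ be any random walk on $G$. The stabilizer URS of $B_\mu$ is the Furstenberg URS, and $G$ is C*-simple if and only if it acts topologically freely on $B_\mu$. If $\mu$ is finitely supported and $P$ has SRLP, this is also equivalent to simplicity of $\cO_{\min}(G,\mu)\rtimes_r(G\times\bT)$, where $\cO_{\min}(G,\mu)$ is the smallest non-zero $G\times\bT$-equivariant quotient of $\cO(G,\mu)$.
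\end{Thm}

The closest earlier work is that of Fr\k{a}czyk \cite{Fra20}. Following Ab\'ert, Glasner and Vir\'ag \cite{AGV14}, he proved Kesten's theorem for uniformly recurrent subgroups and simple random walks. He deduced that in a C*-simple group, a subgroup whose Schreier graph has spectral radius $\rho$ has conjugates converging to the trivial subgroup. Proposition \ref{p:amenable} is a version of his theorem for arbitrary walks. Simplicity of the quasi-regular C*-algebras in Theorem \ref{t:perron} is known from work of Kawabe \cite{Kaw17} and of Kalantar and Scarparo \cite{KS22}. The new point is that these algebras carry the top of the spectrum and the ratio limits. Strong proximality of the closure of the minimal Martin boundary was proved for symmetric walks on relatively hyperbolic groups in \cite{DDG23}, as was uniqueness of the minimal subset of the ratio-limit boundary in the spectrally non-degenerate case. We do not decide whether SRLP always holds, and we prove \eqref{e:main} only for symmetric walks.

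There are five further sections. Section \ref{s:prelim} collects facts on superharmonic functions. In Section \ref{s:boundary} we construct $B_\mu$ and identify its stabilizers. Theorems \ref{t:main} and \ref{t:perron} are proved in Section \ref{s:ground}. In Section \ref{s:powers} we prove Theorem \ref{t:powers}, give an integral formula for ratio limits, and compute an example. Section \ref{s:cuntz} completes the proof of Theorem \ref{t:boundary}.

\section{Random walks and superharmonic functions.}\label{s:prelim}

We refer to \cite{Woe00} for background. Let $P$ be a random walk on $G$ induced by $\mu$, so that $P^{(n)}_{x,y}=\mu^{*n}(x^{-1}y)$ and $\rho=\limsup_n\mu^{*n}(e)^{1/n}$. The walk is \emph{symmetric} if $\mu(g)=\mu(g^{-1})$ for all $g$. A symmetric walk is \emph{aperiodic} if $\mu^{*k}(e)>0$ for some odd $k$.

\begin{Def}
Let $\cS$ be the set of functions $h:G\to(0,\infty)$ with $h(e)=1$ and $Ph\le\rho h$, with the topology of pointwise convergence. The group acts on $\cS$ by homeomorphisms via
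$$
(x\cdot h)(g)=\frac{h(x^{-1}g)}{h(x^{-1})}.
$$
\end{Def}

The set $\cS$ is non-empty by \cite[Lemma 7.2]{Woe00}. Since $\mu^{*n}(g)h(xg)\le\rho^nh(x)$ for $h\in\cS$, there are constants $C_g\geq 1$ such that
\begin{equation}\label{e:harnack}
C_g^{-1}\le\frac{h(xg)}{h(x)}\le C_g\qquad\text{for all } h\in\cS \text{ and } x,g\in G.
\end{equation}
By \eqref{e:harnack} and Fatou's lemma, $\cS$ is compact and metrizable.

The usual boundaries at the spectral radius sit inside $\cS$. The $\rho$-Martin kernels satisfy $K(\cdot,y)=y\cdot K(\cdot,e)\in\cS$, and boundary points are determined by their kernels. So for infinite $G$ the $\rho$-Martin boundary is a non-empty closed invariant subset of $\cS$. If $\mu$ is finitely supported and $P$ has SRLP, then likewise $H(\cdot,y)=y\cdot H(\cdot,e)\in\cS$, and $\mathrm{R}(G,\mu)$ is the closure of this orbit \cite[Section 3]{DO21}.

It is convenient to have a kernel with no zero entries. We set
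$$
q:=\sum_{n=0}^\infty 2^{-n-1}\rho^{-n}\mu^{*n},\qquad Q_{x,y}:=q(x^{-1}y).
$$
Then $Qh\le h$ for every $h\in\cS$, and $0<q(g)<\infty$ for every $g\in G$.

\begin{Lemma}\label{l:Q}
If $f:G\to(0,\infty)$ satisfies $Qf\le\theta f$, then $\theta\ge1$. Moreover, $\limsup_n(Q^{(n)}_{e,e})^{1/n}\ge1$.
\end{Lemma}

\begin{proof}
Put $k=Qf$. From the definition of $q$ we get
$$
Pk=\rho(2k-f)\le tk,\qquad\text{where } t=\rho(2-\theta^{-1}).
$$
Hence $t>0$ and $\mu^{*n}(e)\le t^n$ for all $n$. So $t\ge\rho$, which means that $\theta\ge1$.

Now suppose that $\limsup_n(Q^{(n)}_{e,e})^{1/n}<\theta<1$. The function $f(x)=\sum_{n\ge0}\theta^{-n}Q^{(n)}_{x,e}$ is positive, and it is finite because $q(x)Q^{(n)}_{x,e}\le Q^{(n+1)}_{e,e}$. It satisfies $Qf\le\theta f$, which contradicts the first assertion.
\end{proof}

\section{The critical boundary and its stabilizers.}\label{s:boundary}

In this section $P$ is an arbitrary random walk on $G$. A geometric mean of distinct superharmonic functions is strictly superharmonic somewhere. At the spectral radius this gain cannot be uniform, and the result is a contraction property.

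\begin{Prop}\label{p:contract}
For every $m\in\Prob(\cS)$, the closure of the orbit $Gm$ contains a point mass.
\end{Prop}

\begin{proof}
For $m'\in\Prob(\cS)$ and $g\in G$, let
$$
J_g(m')=\int h(g)\,dm'(h)-\exp\int\log h(g)\,dm'(h).
$$
By \eqref{e:harnack} this is continuous in $m'$. By Jensen's inequality it is non-negative, and it vanishes only if $h\mapsto h(g)$ is $m'$-almost surely constant.

Define $f(x)=\exp\int\log h(x)\,dm(h)$. Then
$$
\frac{f(xg)}{f(x)}=\exp\int\log h(g)\,d(x^{-1}m)(h).
$$
Since $\sum_gq(g)h(g)\le1$ for all $h\in\cS$, it follows that
$$
\frac{Qf(x)}{f(x)}\le1-\sum_{g\in G}q(g)J_g(x^{-1}m).
$$
By Lemma \ref{l:Q} there are $x_k\in G$ along which the last sum tends to $0$. Any cluster point $m'$ of $x_k^{-1}m$ satisfies $J_g(m')=0$ for all $g$, so it is a point mass.
\end{proof}

Applying this to the average of two point masses shows that any two non-empty closed invariant subsets of $\cS$ intersect. Hence $\cS$ has exactly one minimal subset, and every non-empty closed invariant subset contains it.

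\begin{Def}
The \emph{critical boundary} $B_\mu$ is the unique minimal closed invariant subset of $\cS$. A point $\eta\in B_\mu$ is \emph{regular} if every element of its stabilizer $G_\eta$ fixes pointwise some neighborhood of $\eta$ in $B_\mu$.
\end{Def}

By Proposition \ref{p:contract} and minimality,
\begin{equation}\label{e:boundary}
\delta_\eta\in\overline{Gm}\qquad\text{for all } \eta\in B_\mu\text{ and } m\in\Prob(B_\mu).
\end{equation}
The non-regular points form the union of the boundaries of the fixed-point sets of the elements of $G$. So the regular points form an invariant dense $G_\delta$ set. The action on $B_\mu$ is \emph{topologically free} if no $g\ne e$ fixes a non-empty open set pointwise. Since all orbits are dense, this holds if and only if $G_\eta$ is trivial for one, or equivalently for every, regular point $\eta$.

\begin{Prop}\label{p:amenable}
The stabilizer of a regular point $\eta\in B_\mu$ is amenable.
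\end{Prop}

\begin{proof}
Suppose that $L=G_\eta$ is not amenable. Choose a finite set $E\subseteq L$ which contains $e$ and generates a non-amenable subgroup. This subgroup has no almost invariant vectors in $\ell^2(G)$, so
$$
\gamma:=|E|-\|\lambda(1_E)\|>0.
$$
By regularity, $E$ fixes pointwise an open neighborhood $U$ of $\eta$. By minimality, $B_\mu=TU$ for a finite set $T\subseteq G$. Let $c>0$ be the minimum of $q(g)/C_g$ over $g\in\bigcup_{t\in T}tEt^{-1}$.

The matrix $\widetilde Q_{x,y}=Q_{x,y}\,\eta(y)/\eta(x)$ has row sums at most $1$. It is invariant under left translation by $L$, because $\eta(ax)=\eta(a)\eta(x)$ for $a\in L$. Let $X\ni e$ be a set of representatives for $L\backslash G$. For $x,y\in X$ define $k_{x,y}\in\ell^1(L)$ by $k_{x,y}(a)=\widetilde Q_{x,ay}$. Then $\sum_{y\in X}\|k_{x,y}\|_1\le1$, and
\begin{equation}\label{e:fibers}
Q^{(n)}_{e,e}=\widetilde Q^{(n)}_{e,e}=\sum_{x_1,\dots,x_{n-1}\in X}(k_{e,x_1}*k_{x_1,x_2}*\dots*k_{x_{n-1},e})(e).
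\end{equation}

Given $x\in X$, choose $t\in T$ with $x^{-1}\cdot\eta\in tU$. Each $g\in tEt^{-1}$ fixes $x^{-1}\cdot\eta$, so $xgx^{-1}\in L$, and by \eqref{e:harnack},
$$
k_{x,x}(xgx^{-1})=q(g)\frac{\eta(xg)}{\eta(x)}\ge c.
$$
Thus $k_{x,x}$ dominates $c$ times the indicator function of a conjugate of $E$. It follows that $\|\lambda(k_{x,x})\|\le\|k_{x,x}\|_1-c\gamma$, and therefore
$$
\sum_{y\in X}\|\lambda(k_{x,y})\|\le1-c\gamma\qquad\text{for every } x\in X.
$$
Each summand in \eqref{e:fibers} is at most the product of the corresponding operator norms. Hence $Q^{(n)}_{e,e}\le(1-c\gamma)^n$, contradicting Lemma \ref{l:Q}.
\end{proof}

We give the space of subgroups of $G$ the topology of pointwise convergence of indicator functions, in which it is compact.

\begin{Prop}\label{p:kappa}
Let $N\le G$ be amenable and let $\eta\in B_\mu$. Then some sequence of conjugates of $N$ converges to a subgroup of $G_\eta$. Consequently, for every finite $F\subseteq G$,
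$$
\kappa_G(F)=\min\{\,|F\cap G_\eta|\ \mid\ \eta\in B_\mu\text{ regular}\,\}.
$$
\end{Prop}

\begin{proof}
Let $m\in\Prob(B_\mu)$ be $N$-invariant. By \eqref{e:boundary} there are $x_k\in G$ with $x_km\to\delta_\eta$, and we may assume that $x_kNx_k^{-1}$ converges to a subgroup $N'$. Each $g\in N'$ fixes $x_km$ for large $k$, so it fixes $\eta$. This proves the first assertion.

For large $k$ we have $F\cap x_kNx_k^{-1}\subseteq F\cap G_\eta$, so $\kappa_G(F)\le|F\cap G_\eta|$. Conversely, if $\eta$ is regular then $G_\eta$ is amenable, and its conjugates are again stabilizers of regular points. Taking $N=G_\eta$ in the definition of $\kappa_G(F)$ gives the opposite inequality.
\end{proof}

\begin{Rmk}\label{r:urs}
The closure of $\{G_\eta\mid\eta\text{ regular}\}$ is the stabilizer URS of $B_\mu$ in the sense of Glasner and Weiss \cite{GW15}. It is amenable by Proposition \ref{p:amenable}. By Proposition \ref{p:kappa}, every amenable URS has a member contained in one of its members. This is the property that characterizes the Furstenberg URS \cite[Section 2]{LBMB18}. The \emph{generic} members in Theorem \ref{t:perron} are the groups $G_\eta$ with $\eta$ regular. The same two propositions show that the kernel of the action on $B_\mu$ is $\Rad(G)$. In particular, $\kappa_G(\{g\})=1$ if and only if $g\in\Rad(G)$.
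\end{Rmk}

\section{Ground states and ratio limits.}\label{s:ground}

We identify states with their positive definite functions on $G$, so that weak* convergence of states is pointwise convergence. If $N\le G$ is amenable, then $\lambda_{G/N}$ is weakly contained in $\lambda$, and we view it as a representation of $C^*_r(G)$.

The next proposition is essentially contained in \cite{Kaw17, KS22}, and the idea of contracting a state goes back to \cite{Haa16, Ken20}. We include a proof of the form that we need.

\begin{Prop}\label{p:simple}
Let $P$ be any random walk on $G$, and let $\eta\in B_\mu$ be regular. Put $\sigma=\lambda_{G/G_\eta}$ and $A=\sigma(C^*_r(G))$. For every state $\psi$ on $A$ there are $x_k\in G$ such that
$$
\psi(x_k^{-1}gx_k)\longrightarrow1_{G_\eta}(g)\qquad\text{for all } g\in G.
$$
Moreover, $A$ is simple.
\end{Prop}

\begin{proof}
Realize $\sigma$ on $\ell^2(G\eta)$, where $C(B_\mu)$ acts by multiplication. Extend $\psi$ to a state $\Psi$ on all bounded operators, and let $m\in\Prob(B_\mu)$ be the measure that $\Psi$ induces on $C(B_\mu)$. Choose $x_k$ with $x_km\to\delta_\eta$, and put $\Psi_k=\Psi(\sigma(x_k)^*\,\cdot\,\sigma(x_k))$. Then $\Psi_k(f)\to f(\eta)$ for all $f\in C(B_\mu)$.

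Fix $g\in G$. Choose a neighborhood $U$ of $\eta$ such that $gU\cap U=\emptyset$ if $g\notin G_\eta$, and such that $g$ fixes $U$ pointwise if $g\in G_\eta$. Let $f:B_\mu\to[0,1]$ be continuous and supported in $U$, with $f(\eta)=1$. By the Cauchy--Schwarz inequality,
$$
|\Psi_k(\sigma(g))-\Psi_k(f\sigma(g)f)|\le2\,\Psi_k((1-f)^2)^{1/2}\longrightarrow0.
$$
The operator $f\sigma(g)f$ equals $0$ in the first case and $f^2$ in the second. This proves the convergence.

If $\cJ$ is a proper closed ideal of $A$, take $\psi$ vanishing on $\cJ$. Its conjugates vanish on $\cJ$, and hence so does their limit, which is the vector state of $\delta_\eta$. Since $\delta_\eta$ is cyclic, $\cJ=0$.
\end{proof}

\begin{Cor}\label{c:csimple}
For any random walk on $G$, the following are equivalent.
\begin{enumerate}
\item $G$ is C*-simple.
\item $G$ acts topologically freely on $B_\mu$.
\item $\kappa_G(F)=0$ for every finite $F\subseteq G\setminus\{e\}$.
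\end{enumerate}
\end{Cor}

\begin{proof}
Let $\eta$ be regular. If (1) holds then $A\cong C^*_r(G)$, and Proposition \ref{p:simple} applied to the conjugation-invariant state $\tau$ gives $G_\eta=\{e\}$. If (2) holds then $C^*_r(G)=A$ is simple, and (3) follows from Proposition \ref{p:kappa}. If (2) fails, some $g\ne e$ fixes a non-empty open set $U$ pointwise. Choose a finite set $T$ with $TU=B_\mu$. Then $F=\{tgt^{-1}\mid t\in T\}$ meets every stabilizer, so (3) fails.
\end{proof}

For the rest of this section, $P$ is symmetric and aperiodic. Then $\lambda(\mu)$ is self-adjoint of norm $\rho$ \cite{Kes59}. We let $\cK=\ell^2(\mathbb{N})$, and for $u$ in $\ell^2(G)$ or in $\ell^2(G,\cK)$ we put
$$
\cE(u):=\rho\|u\|^2-\langle\lambda(\mu)u,u\rangle\ge0.
$$
We also put
$$
u_n:=\frac{\mu^{*n}}{\|\mu^{*n}\|_2},\qquad\varepsilon_n:=1-\frac{\mu^{*(2n+2)}(e)}{\rho^2\mu^{*2n}(e)}.
$$

\begin{Def}
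A \emph{ground state} is a state $\varphi$ on $C^*_r(G)$ with $\varphi(\lambda(\mu))=\rho$. A \emph{ratio-limit function} is a pointwise limit of a subsequence of the functions $\varphi_n(g)=\mu^{*n}(g)/\mu^{*n}(e)$.
\end{Def}

\begin{Lemma}\label{l:ratio}
There is $c>0$ with $\lambda(\mu)+\rho\ge c$. We have $\varepsilon_n\to0$ and $\cE(u_n)\le c^{-1}\rho^2\varepsilon_n$. Every subsequence of $(\varphi_n)$ has a pointwise convergent subsequence, and every ratio-limit function is a ground state.
\end{Lemma}

\begin{proof}
Choose $k$ odd with $\mu^{*k}(e)>0$, and let $b=\mu^{*k}-\mu^{*k}(e)\delta_e$, which is a non-negative function. For a unit vector $v$ we have
$$
\langle\lambda(b)v,v\rangle\ge-\langle\lambda(b)|v|,|v|\rangle\ge-\rho^k+\mu^{*k}(e).
$$
So $\lambda(\mu)^k\ge-\rho^k+2\mu^{*k}(e)$, and $-\rho$ is not in the spectrum of $\lambda(\mu)$. This gives $c$.

The sequence $\mu^{*2n}(e)=\|\lambda(\mu)^n\delta_e\|^2$ is log-convex, so its consecutive ratios increase to $\rho^2$. Thus $\varepsilon_n\to0$. Since $c(\rho-\lambda(\mu))\le\rho^2-\lambda(\mu)^2$, we get $c\,\cE(u_n)\le\rho^2\varepsilon_n$. It follows that $\|\lambda(\mu)u_n-\rho u_n\|\to0$. By symmetry of $\mu$,
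$$
\varphi_{2n}(g)=\langle\lambda(g)u_n,u_n\rangle,\qquad\varphi_{2n+1}(g)=\frac{\langle\lambda(g)u_n,\lambda(\mu)u_n\rangle}{\langle u_n,\lambda(\mu)u_n\rangle}.
$$
Hence $\varphi_{2n+1}-\varphi_{2n}\to0$ pointwise. The $\varphi_{2n}$ are states whose values at $\lambda(\mu)$ tend to $\rho$, so the remaining claims follow from compactness of the state space.
\end{proof}

Convex combinations of vector states are weak* dense in the state space of the separable algebra $C^*_r(G)$. So for every ground state $\varphi$ there are unit vectors $w_k\in\ell^2(G,\cK)$ with
\begin{equation}\label{e:approx}
\langle\lambda(g)w_k,w_k\rangle\longrightarrow\varphi(g)\quad\text{for all } g\in G,\qquad\cE(w_k)\longrightarrow0.
\end{equation}
The key point is that no other state on $C^*_r(G)$ can dominate a ground state pointwise. Herz' majorization principle \cite{Her70} must therefore become an equality in the limit.

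\begin{Prop}\label{p:herz}
Let $\varphi$ be a ground state, and let $N\le G$ be amenable. Then there are non-negative unit vectors $v_k\in\ell^2(G/N)$ such that
$$
\langle\lambda_{G/N}(g)v_k,v_k\rangle\longrightarrow\varphi(g)\qquad\text{for all } g\in G.
$$
In particular, $\sum_{g\in F}\varphi(g)\ge\kappa_G(F)$ for every finite $F\subseteq G$.
\end{Prop}

\begin{proof}
Take $w_k$ as in \eqref{e:approx}, and put $v_k(xN)=(\sum_{a\in N}\|w_k(xa)\|^2)^{1/2}$. The Cauchy--Schwarz inequality on each coset gives
$$
|\langle\lambda(g)w_k,w_k\rangle|\le\langle\lambda_{G/N}(g)v_k,v_k\rangle.
$$
Along a subsequence, the right-hand side converges to a state $\psi$ on $C^*_r(G)$, and $\psi(g)\ge|\varphi(g)|$ for all $g$.

Since $\varphi(\lambda(\mu))=\|\lambda(\mu)\|$, the cyclic vector in the GNS representation of $\varphi$ is an eigenvector of $\lambda(\mu)$. Hence $\varphi(\lambda(\mu)^n)=\rho^n\ge\psi(\lambda(\mu)^n)$, that is,
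$$
\sum_{g\in G}\mu^{*n}(g)\big(\psi(g)-\operatorname{Re}\varphi(g)\big)\le0.
$$
All terms are non-negative, and the supports of the $\mu^{*n}$ cover $G$. So $\operatorname{Re}\varphi=\psi\ge|\varphi|$, and therefore $\varphi=\psi$.

For the last assertion, we keep only the cosets fixed by $g$. Since $v_k\ge0$, this gives
\begin{align*}
\sum_{g\in F}\langle\lambda_{G/N}(g)v_k,v_k\rangle&\ge\sum_{xN\in G/N}v_k(xN)^2\,|F\cap xNx^{-1}|\\
&\ge\min_{x\in G}|F\cap xNx^{-1}|.
\end{align*}
Now let $k\to\infty$ and maximize over $N$.
\end{proof}

\begin{Thm}\label{t:ground}
Let $\varphi$ be a ground state with GNS representation $\pi_\varphi$, and let $\eta\in B_\mu$ be regular. Then
$$
\ker\pi_\varphi=\ker\lambda_{G/G_\eta}\supseteq\ker\lambda_{G/N}\qquad\text{for every amenable } N\le G.
$$
Moreover, there are $x_k\in G$ with $\varphi(x_k^{-1}gx_k)\to1_{G_\eta}(g)$ for all $g\in G$.
\end{Thm}

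\begin{proof}
By Proposition \ref{p:herz}, $\varphi$ vanishes on the ideal $\ker\lambda_{G/N}$. So this ideal is contained in $\ker\pi_\varphi$. By Proposition \ref{p:amenable} we may take $N=G_\eta$. In that case the ideal is maximal by Proposition \ref{p:simple}, so it equals $\ker\pi_\varphi$. Thus $\varphi$ is a state on $\lambda_{G/G_\eta}(C^*_r(G))$, and Proposition \ref{p:simple} provides the $x_k$.
\end{proof}

In other words, the conjugates of any ratio-limit function accumulate at the whole Furstenberg URS.

\begin{proof}[Proof of Theorem \ref{t:main}]
Note that $P^{(n)}_{x,gx}/P^{(n)}_{x,x}=\varphi_n(x^{-1}gx)$. Fix $x\in G$. By Lemma \ref{l:ratio}, the lower limit in \eqref{e:main} equals $\sum_{g\in F}\varphi(x^{-1}gx)$ for some ground state $\varphi$. By Proposition \ref{p:herz} this is at least $\kappa_G(x^{-1}Fx)=\kappa_G(F)$.

For the opposite inequality, fix one ratio-limit function $\varphi$. By Proposition \ref{p:kappa} there is a regular point $\eta$ with $|F\cap G_\eta|=\kappa_G(F)$. With $x_k$ as in Theorem \ref{t:ground},
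$$
\liminf_{n\to\infty}\sum_{g\in F}\varphi_n(x_k^{-1}gx_k)\le\sum_{g\in F}\varphi(x_k^{-1}gx_k)\underset{k\to\infty}{\longrightarrow}\kappa_G(F).
$$
This proves \eqref{e:main}. The criterion for C*-simplicity is Corollary \ref{c:csimple}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:perron}]
Let $\eta$ be regular, and let $\cI_0=\ker\lambda_{G/G_\eta}$. This ideal is maximal by Proposition \ref{p:simple}. By Theorem \ref{t:ground} it is the largest of the ideals $\ker\lambda_{G/N}$ with $N$ amenable, so it does not depend on $\mu$.

For $a\in C^*_r(G)$ and $x\in G$ we have
$$
\|a\lambda(x)u_n\|^2=\varphi_{2n}\big(\lambda(x)^*a^*a\lambda(x)\big).
$$
All cluster points of $(\varphi_{2n})$ are ground states. If $a\in\cI_0$, they all vanish at $\lambda(x)^*a^*a\lambda(x)$ by Theorem \ref{t:ground}, so $a\in\cI$. Conversely, let $a\in\cI$, and let $\varphi$ be a cluster point. Then $\pi_\varphi(a)$ annihilates every translate of the cyclic vector, so $a\in\ker\pi_\varphi=\cI_0$. Thus $\cI=\cI_0$.

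If $\cJ\subseteq\cI$, then ground states vanish on $\cJ$, and so $\|\lambda(\mu)+\cJ\|=\rho$. Conversely, suppose that $\|\lambda(\mu)+\cJ\|=\rho$. By Lemma \ref{l:ratio}, $-\rho$ is not in the spectrum of $\lambda(\mu)+\cJ$, so $\rho$ is. Hence some ground state $\varphi$ vanishes on $\cJ$, and $\cJ\subseteq\ker\pi_\varphi=\cI$.
\end{proof}

\section{Powers averaging and conformal measures.}\label{s:powers}

We continue to assume that $P$ is symmetric and aperiodic. The following form of the classical ground state transform says that a vector with small $\cE(u)$ locally resembles every function in $\cS$ at once.

\begin{Lemma}\label{l:hardy}
For each $g\in G$ there is a constant $D_g$ such that for all $h\in\cS$ and $u\in\ell^2(G,\cK)$,
$$
\sum_{x\in G}\big\|u(g^{-1}x)-(x\cdot h)(g)\,u(x)\big\|^2\le D_g\,\cE(u).
$$
\end{Lemma}

\begin{proof}
Choose $n\ge1$ with $\mu^{*n}(g)>0$. Put $f(x)=h(x^{-1})$, so that $(x\cdot h)(s)=f(s^{-1}x)/f(x)$ and $\sum_s\mu^{*n}(s)f(s^{-1}x)\le\rho^nf(x)$. Consider
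$$
\Sigma=\sum_{x,s\in G}\mu^{*n}(s)\frac{f(x)}{f(s^{-1}x)}\Big\|u(s^{-1}x)-\frac{f(s^{-1}x)}{f(x)}u(x)\Big\|^2.
$$
Expand the square. In the term containing $\|u(s^{-1}x)\|^2$, substitute $y=s^{-1}x$ and use the symmetry of $\mu^{*n}$. Each of the two diagonal terms is then at most $\rho^n\|u\|^2$, and we obtain
$$
\Sigma\le2\rho^n\|u\|^2-2\langle\lambda(\mu)^nu,u\rangle\le2n\rho^{n-1}\cE(u).
$$
The second inequality holds because $\rho^n-t^n\le n\rho^{n-1}(\rho-t)$ for $|t|\le\rho$. Keeping only the terms with $s=g$ and using \eqref{e:harnack} gives the claim, with $D_g=2n\rho^{n-1}C_g/\mu^{*n}(g)$.
\end{proof}

\begin{Thm}\label{t:powers-general}
Let $G$ be C*-simple, and let $F\subseteq G$ be finite. There are a constant $C$, a finite set $T\subseteq G$ and elements $z_x\in Tx$, $x\in G$, such that for every $a\in\operatorname{span}\lambda(F)$ and every unit vector $u\in\ell^2(G)$,
$$
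\Big\|\sum_{x\in G}|u(x)|^2\,\lambda(z_x)^*a\lambda(z_x)-\tau(a)1\Big\|\le C\|a\|\,\cE(u)^{1/2}.
$$
\end{Thm}

\begin{proof}
By Corollary \ref{c:csimple} there is a point $\eta\in B_\mu$ with trivial stabilizer. Choose an open neighborhood $U$ of $\eta$ in $B_\mu$ with $gU\cap U=\emptyset$ for all $g\in F\setminus\{e\}$. Choose a finite set $T$ such that the sets $t^{-1}U$, $t\in T$, cover $B_\mu$. By the Lebesgue number lemma there are a finite set $E\subseteq G$ and $\delta>0$ such that, for every $h\in B_\mu$, the set
$$
\{\,h'\in B_\mu\ \mid\ |h'(g)-h(g)|<\delta\text{ for all } g\in E\,\}
$$
is contained in $t^{-1}U$ for some $t\in T$. For $x\in G$, let $t_x$ be such an element for $h=x\cdot\eta$, and put $z_x=t_xx$.

Let $h\in B_\mu$ be arbitrary. Lemma \ref{l:hardy}, applied to both $h$ and $\eta$, gives
$$
\sum_{x\in G}|u(x)|^2\,\big|(x\cdot h)(g)-(x\cdot\eta)(g)\big|^2\le4D_g\,\cE(u).
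$$
If $z_x\cdot h\notin U$, then $|(x\cdot h)(g)-(x\cdot\eta)(g)|\ge\delta$ for some $g\in E$. With $D=4\delta^{-2}\sum_{g\in E}D_g$, we conclude that
\begin{equation}\label{e:uniform}
\sum_{x\,:\,z_x\cdot h\notin U}|u(x)|^2\le D\,\cE(u)\qquad\text{for every } h\in B_\mu.
\end{equation}

The rest is Powers' argument \cite{Pow75}. Let $p$ be the projection of $\ell^2(G)$ onto the span of $\{\delta_y\mid y\cdot\eta\notin U\}$, and let $p_x=\lambda(z_x)^*p\lambda(z_x)$. These operators are diagonal, and \eqref{e:uniform} with $h=y\cdot\eta$ shows that
$$
\Big\|\sum_{x\in G}|u(x)|^2p_x\Big\|\le D\,\cE(u).
$$
Put $b=a-\tau(a)1$. By the choice of $U$ we have $(1-p)b(1-p)=0$, so $b=pb+(1-p)bp$. For unit vectors $v,v'\in\ell^2(G)$, the Cauchy--Schwarz inequality now gives
\begin{align*}
\sum_{x\in G}|u(x)|^2\,|\langle\lambda(z_x)^*b\lambda(z_x)v,v'\rangle|&\le\|b\|\sum_{x\in G}|u(x)|^2\big(\|p_xv'\|+\|p_xv\|\big)\\
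&\le2\|b\|\,(D\,\cE(u))^{1/2}.
\end{align*}
Since $\|b\|\le2\|a\|$, the theorem follows with $C=4D^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:powers}]
Apply Theorem \ref{t:powers-general} with $u=u_n$, and use Lemma \ref{l:ratio}.
\end{proof}

Lemma \ref{l:hardy} also shows that every ratio-limit function has the form of a Harish-Chandra function of the critical boundary.

\begin{Prop}\label{p:conformal}
For every ground state $\varphi$ there is $\nu\in\Prob(B_\mu)$ such that for all $g\in G$,
$$
\frac{d(g\nu)}{d\nu}(h)=h(g)^2\qquad\text{and}\qquad\varphi(g)=\int_{B_\mu}h(g)\,d\nu(h).
$$
In particular, $P$ has SRLP if only one probability measure on $B_\mu$ satisfies the first identity.
\end{Prop}

\begin{proof}
Fix $\eta\in B_\mu$ and take $w_k$ as in \eqref{e:approx}. After passing to a subsequence, the measures $\sum_x\|w_k(x)\|^2\delta_{x\cdot\eta}$ converge to some $\nu\in\Prob(B_\mu)$. By Lemma \ref{l:hardy}, the function
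$$
x\longmapsto w_k(g^{-1}x)-(x\cdot\eta)(g)\,w_k(x)
$$
tends to $0$ in $\ell^2(G,\cK)$. Taking inner products with $w_k$ gives the formula for $\varphi$. For $f\in C(B_\mu)$ we also get
$$
\int f\,d(g\nu)=\lim_k\sum_{x\in G}\|w_k(g^{-1}x)\|^2f(x\cdot\eta)=\int f(h)\,h(g)^2\,d\nu(h).
$$
If $\nu$ is unique, then there is only one ratio-limit function. It is strictly positive, so SRLP holds.
\end{proof}

\begin{Exl}[Groups acting on trees]
Let $G$ act with amenable vertex stabilizers on the $(d+1)$-regular tree $\mathrm{T}$, where $d\ge2$, and fix a vertex $o$. Suppose that the image of $\mu$ under $g\mapsto go$ gives mass $\frac12$ to $o$ and is otherwise uniform on the neighbors of $o$. Then $G$ is transitive on vertices, and the walk projects to the lazy simple random walk on $\mathrm{T}$, whose spectral radius is $\rho_{\mathrm T}=\frac12+\frac{\sqrt d}{d+1}$.

For an end $\xi$, let $b_\xi$ be the Busemann function that vanishes at $o$ and decreases towards $\xi$. The function $h_\xi(x)=d^{-b_\xi(xo)/2}$ satisfies $Ph_\xi=\rho_{\mathrm T}h_\xi$, so $\rho\le\rho_{\mathrm T}$. Since $G_o$ is amenable, we have $\mu^{*n}(G_o)\le\rho^n$, so in fact $\rho=\rho_{\mathrm T}$. Thus $\xi\mapsto h_\xi$ embeds $\partial\mathrm{T}$ equivariantly into $\cS$, and the image contains $B_\mu$.

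A measure $\nu$ as in Proposition \ref{p:conformal} satisfies $\int d^{-b_\xi(v)}\,d\nu(\xi)=1$ for every vertex $v$. By induction on $\dist(o,v)$, these equations determine the measure of the set of ends beyond $v$. So $\nu$ is the uniform measure seen from $o$, which does satisfy them. We conclude that $B_\mu=\partial\mathrm{T}$, that $P$ has SRLP, and that
$$
\lim_{n\to\infty}\frac{\mu^{*n}(g)}{\mu^{*n}(e)}=\Xi(\dist(o,go)),\qquad\Xi(k)=\Big(1+\frac{d-1}{d+1}k\Big)d^{-k/2}.
$$
In this case \eqref{e:main} reads $\inf_v\sum_{g\in F}\Xi(\dist(v,gv))=\kappa_G(F)$.

This applies to free groups, which are C*-simple. It also applies to Le Boudec's finitely generated groups with almost prescribed local action \cite{LB17}, which have trivial amenable radical but are not C*-simple. These have locally finite vertex stabilizers, and they contain a free product of $d+1$ groups of order two acting simply transitively on vertices. One takes $\mu$ to be the average of the uniform measure on these $d+1$ involutions and a symmetric measure on a large enough finite subset of $G_o$ containing $e$.
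\end{Exl}

\section{Simplicity of equivariant Toeplitz quotients.}\label{s:cuntz}

We now drop symmetry, and assume that $\mu$ is finitely supported and that $P$ has SRLP. By \cite[Theorem 4.10 and Section 5]{DO21}, the Cuntz-type quotient of the Toeplitz algebra of $P$ is
$$
\cO(G,\mu)\cong C(\mathrm{R}(G,\mu)\times\bT)\otimes\bK(\ell^2(G)).
$$
Here $G\times\bT$ acts by translation on $\mathrm{R}(G,\mu)\times\bT$, and by conjugation with $\lambda(g)$ on the compact operators. Non-zero equivariant quotients therefore correspond to non-empty closed invariant subsets of $\mathrm{R}(G,\mu)\subseteq\cS$. All of these contain $B_\mu$, so the smallest such quotient is
$$
\cO_{\min}(G,\mu)=C(B_\mu\times\bT)\otimes\bK(\ell^2(G)).
$$
We make no claim about equivariant quotients of the Toeplitz algebra that do not factor through $\cO(G,\mu)$.

\begin{proof}[Proof of Theorem \ref{t:boundary}]
The first two assertions, which hold for every walk, are Remark \ref{r:urs} and Corollary \ref{c:csimple}.

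For the last one, note that the action on $\bK(\ell^2(G))$ is implemented by a unitary representation, and that $C(\bT)\rtimes\bT\cong\bK(L^2(\bT))$. Hence
$$
\cO_{\min}(G,\mu)\rtimes_r(G\times\bT)\cong(C(B_\mu)\rtimes_rG)\otimes\bK(L^2(\bT))\otimes\bK(\ell^2(G)).
$$
If $G$ is C*-simple, then its action on $B_\mu$ is minimal and topologically free. So $C(B_\mu)\rtimes_rG$ is simple by \cite{AS94}.

If $G$ is not C*-simple, then some $g\ne e$ fixes a non-empty open set $U\subseteq B_\mu$ pointwise. Let $\eta$ be regular. Since $G_\eta$ is amenable, the covariant representation on $\ell^2(G\eta)$ used in Proposition \ref{p:simple} factors through $C(B_\mu)\rtimes_rG$. If $f\in C(B_\mu)$ is non-zero and supported in $U$, then $f(1-\lambda(g))$ is a non-zero element of its kernel. So the crossed product is not simple.
\end{proof}

Theorem \ref{t:boundary} holds for all walks, while the proof of Theorem \ref{t:main} uses positive definiteness. For non-symmetric walks, ratio limits can be unbounded characters already on $\mathbb{Z}$, so the formula has to be modified. This suggests the following question.

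\begin{Ques}
Does \eqref{e:main} hold for every aperiodic random walk if $P^{(n)}_{x,gx}$ is replaced by $(P^{(n)}_{x,gx}P^{(n)}_{gx,x})^{1/2}$?
\end{Ques}

\end{document}
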